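\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Singular Yamabe metrics with cylindrical ends]{Singular Yamabe metrics with only cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every sufficiently large $n$ and every even $k\geq 6$, we construct complete conformal metrics of constant positive scalar curvature on the $n$-sphere minus $k$ points all of whose ends are asymptotic to the round cylinder. The connected sum construction of Mazzeo, Pollack and Uhlenbeck achieves this for half of the ends. We glue cylinders in a closed ring and tune the distance between the necks so that the oscillations they produce cancel.
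\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sp^n,g_0)$ be the round sphere of dimension $n\geq 3$ and let $\Lambda\subset\Sp^n$ be a set of $k$ points. This paper is concerned with positive solutions of
\begin{equation}\label{S}\tag{$\mathcal S$}
\Delta_{g_0}f-\frac{n(n-2)}{4}f+\frac{(n-2)^2}{4}f^{\frac{n+2}{n-2}}=0\quad\mbox{in}\quad\Sp^n\setminus\Lambda
\end{equation}
for which $g=f^{\frac4{n-2}}g_0$ is complete. These are the \emph{singular Yamabe metrics}, normalized here to have the scalar curvature $(n-1)(n-2)$ of the unit cylinder $\R\times\Sp^{n-1}$.

By a theorem of L. A. Caffarelli, B. Gidas and J. Spruck \cite{CGS}, refined in \cite{KMPS}, each end of such a metric is asymptotic to $w(t)^{\frac4{n-2}}(dt^2+d\theta^2)$, where $w$ is a \emph{Fowler} (or \emph{Delaunay}) solution, that is, a positive periodic solution of
$$w''-\frac{(n-2)^2}{4}\left(w-w^{\frac{n+2}{n-2}}\right)=0.$$
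The minimum of $w$ is called the necksize and lies in $(0,1]$. The largest necksize belongs to the constant solution. The other Fowler solutions oscillate around it, with frequency close to $\sqrt{n-2}$ when the amplitude is small.

\begin{definition}\label{def}
An end of $(\Sp^n\setminus\Lambda,g)$ is cylindrical if it is isometric to $(T,\infty)\times\Sp^{n-1}$ with a metric $w^{\frac4{n-2}}(dt^2+d\theta^2)$, where $w-1$ and all its derivatives decay exponentially as $t\to\infty$.
\end{definition}

R. Schoen \cite{Sch} proved that singular Yamabe metrics exist whenever $k\geq2$, and R. Mazzeo and F. Pacard \cite{MP} gave a second proof by gluing. For further constructions we refer to \cite{Byde,Rat,Santos}. Recently W. Li and H. Zhang \cite{LZ} treated closed singular sets of dimension less than $(n-2)/2$, and H. Chen and L. Ma \cite{CM} treated finite subsets of closed manifolds with positive Yamabe constant. The new ends attached in \cite{Sch,MP,Byde,Santos,LZ,CM} have small necksize, so they are far from cylindrical.

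The closest result to ours is due to R. Mazzeo, D. Pollack and K. Uhlenbeck \cite{MPU1}, see also \cite[Section 7]{MPU2}. They formed connected sums of Delaunay metrics, keeping the asymptotics fixed on one end of each summand. This gives metrics for which half of the ends are cylindrical. The parameters of the other ends have to be left free in order to solve the linearized problem. As far as we know, it has remained open since then whether there is any singular Yamabe metric with $k\geq3$ ends, \emph{all} of them cylindrical. The analogous question for surfaces of constant mean curvature is attributed to Schoen by K. Gro{\ss}e-Brauckmann, R. Kusner and J. Sullivan \cite{GKS}, who proposed examples on the basis of computer experiments.

For fixed $\Lambda$ the problem is overdetermined. The moduli space has formal dimension $k$ \cite{MPU2}, whereas each cylindrical end imposes two conditions. There is also a heuristic reason why connected sums along small necks should not succeed. Such a sum is a punctured sphere only if it is patterned on a tree, and then some summand carries a single neck. If that summand is a cylinder, the neck excites an oscillation which cannot vanish on both of its ends.

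Our main result shows that such metrics nevertheless exist in high dimensions.

\begin{theorem}\label{main}
There are constants $n_0\in\mathbb N$ and $c_0>0$ with the following property. For every $n\geq n_0$ and every even $k\geq6$, there exist at least $c_0\sqrt n$ pairwise non-isometric manifolds $(\Sp^n\setminus\Lambda,g)$ such that
\begin{enumerate}
\item $\Lambda$ consists of $k$ points on a great circle;
\item $g$ is complete, conformal to $g_0$, and has scalar curvature $(n-1)(n-2)$;
\item all $k$ ends of $g$ are cylindrical.
\end{enumerate}
\end{theorem}

After stereographic projection and scaling, we obtain positive solutions of $\Delta f+f^{\frac{n+2}{n-2}}=0$ in $\R^n$ with $k$ isolated singularities, such that $|x-q|^{\frac{n-2}2}f(x)$ converges to $(\frac{n-2}{2})^{\frac{n-2}2}$ at every singular point $q$. The metrics are also time-symmetric vacuum initial data with positive cosmological constant, in which every end approaches the Nariai data, compare \cite{ChM,CP}. The constant $n_0$ does not depend on $k$, but we have not computed it. Low dimensions, odd $k$ and $k=4$ are not covered.

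The proof has three steps. First we write the complement of a circle in $\Sp^n$ conformally as $\Hy^2\times\Sp^{n-2}$, as in \cite{MS}. A cylinder then becomes a function on $\Hy^2$ concentrated along a geodesic. We take $N=k/2$ alternate sides of a right-angled $2N$-gon, so that the corresponding cylinders form a closed ring and each has two necks, at $t=\pm\ell$. By symmetry, this leads to a Neumann problem in a wedge. Secondly, we solve this problem with a cylindrical end, allowing a mismatch of the normal derivative along $t=0$, measured by one real number. Finally we show that this number is, to leading order, a positive multiple of $\cos(\ell\sqrt{n-2})$. The perturbation argument requires $\ell$ to be small, and the cosine can change sign in this range only when $n$ is large. For this reason all estimates have to be uniform in the dimension.

Treating the lowest frequency separately, by integrating an ordinary differential equation from infinity, follows \cite{MPU1,MP}. The weights are of Agmon type \cite{Ag}. The cancellation of oscillatory tails by adjusting a distance is familiar from the study of embedded solitons \cite{CMYK}, and $1/n$ is used as a small parameter in the large dimension limit of general relativity \cite{EST}.

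The paper is organized as follows. Section \ref{sec2} contains the reduction to the wedge. In Section \ref{sec3} we study the linearized operator, and in Section \ref{sec4} we solve the nonlinear problem up to the mismatch. In Section \ref{sec5} we remove the mismatch and prove Theorem \ref{main}.

\section{Preliminaries}\label{sec2}

Throughout the paper
$$a=\frac{n-2}{2},\qquad p=\frac{n+2}{n-2}=1+\frac2a,\qquad\omega=\sqrt{2a}.$$
We have parameters $N\geq3$ and $\ell>0$, and we assume $a\geq a_0$ and $\ell\leq\ell_0\leq10^{-3}$. Here $a_0$ and $\ell_0$ are absolute constants, which will be adjusted finitely many times. Unless otherwise stated, $c$ and $C$ are positive constants independent of $a$, $N$ and $\ell$. We write $\eta_a$ for any function of $a$ alone which tends to zero faster than every power of $1/a$.

\subsection{Reduction to the hyperbolic plane}

Write the points of $\Sp^n\setminus\Sp^1\subset\mathbb C\times\R^{n-1}$ as $(z\tanh D,\zeta\sech D)$, with $z\in\Sp^1$, $\zeta\in\Sp^{n-2}$ and $D\geq0$. Then $g_0=(\sech D)^2\,\bar g$, where $\bar g$ is the product metric of $\Hy^2\times\Sp^{n-2}$ and $(D,z)$ are polar coordinates about an origin of $\Hy^2$. The circle $\Sp^1$ is the ideal boundary of $\Hy^2$, and isometries of $\Hy^2$ extend to conformal maps of $\Sp^n$.

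The scalar curvature of $\bar g$ is $(n-1)(n-4)$. Hence, for a positive function $v$ on $\Hy^2$, the metric $v^{2/a}\bar g$ has scalar curvature $(n-1)(n-2)$ exactly when
\begin{equation}\label{eq}
Pv=F(v),\qquad\mbox{where}\quad P=-\Delta+a(a-1),\quad F(v)=a^2v_+^{\,p}.
\end{equation}

\subsection{The cylinder and the linearized operator}

Let $(t,r)\in\R^2$ be Fermi coordinates along a geodesic. The metric of $\Hy^2$ is $dr^2+\cosh^2r\,dt^2$ and the area element is $dA=\cosh r\,dr\,dt$. Put
$$s=\sech r,\qquad U=s^a.$$
Then $U^{2/a}\bar g=dt^2+s^2(dr^2+g_{\Sp^{n-2}})$ is the metric of the unit cylinder, so $U$ solves \eqref{eq}. The linearization of \eqref{eq} at $U$ is
$$L=P-F'(U)=-\Delta+a(a-1)-a(a+2)s^2 .$$
For a function $h$ of $t$ alone,
\begin{equation}\label{mode0}
L(Uh)=-s^2U\,(h''+2ah).
\end{equation}
In particular $Z=U\cos\omega t$ satisfies $LZ=0$.

\subsection{The wedge}

Define $\rho$ and $\tau$ by
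\begin{equation}\label{rho}
\sinh\rho\,\sinh\ell=\cos\frac\pi N,\qquad\tau=\sech\rho.
\end{equation}
Then $\tau\leq2\sinh\ell\leq3\ell<1/300$ and $\rho>6$. Let
$$\Omega=\{(t,r):t>0,\ \tanh r<\tanh\rho\,\cosh(t-\ell)\},\qquad\Omega_t=\{r:(t,r)\in\Omega\}.$$
The boundary of $\Omega$ consists of a part $\Sigma_0$ of the geodesic $\{t=0\}$ and a part $\Sigma$ of the geodesic $\{\tanh r=\tanh\rho\cosh(t-\ell)\}$. Let $\nu$ be the outer unit normal and $d\sigma$ the arclength on $\Sigma$, and set
$$d\beta=\tanh r\;\partial_\nu r\;d\sigma,\qquad m=a\int_\Sigma U^2\,d\beta .$$

\begin{lemma}\label{geom}
The following properties hold.
\begin{enumerate}
\item $\Omega$ is a wedge of angle $\pi/N$. The ray from its vertex to the ideal endpoint of $\{r=0,\ t>0\}$ makes an angle $\alpha$ with $\Sigma_0$, where $\sin\alpha=\tau\sin(\pi/N)$.
\item $\Omega_t\supset(-\infty,\rho)$ for all $t>0$, and $\Omega_t=\R$ for $t\geq1$. On $\Sigma$, the measure $d\beta$ is positive and
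$$\partial_\nu U\,d\sigma=-aU\,d\beta,\qquad|\partial_\nu t|\,d\sigma\leq2\tau\,d\beta .$$
\item $c\sqrt a\,\tau^{2a}\leq m\leq C\sqrt a\,\tau^{2a}$ and $\displaystyle a\int_\Sigma\omega^2(t-\ell)^2U^2\,d\beta\leq C\tau^2m$.
\item $\displaystyle\int_\Sigma y^2\,d\beta\leq\int_\Omega\left(y^2+2|y||\nabla y|\right)dA$ for all $y\in H^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the hyperboloid model, the point $(t,r)$ is $(\cosh r\cosh t,\cosh r\sinh t,\sinh r)$. The outer unit normals of $\Sigma_0$ and $\Sigma$ are the constant vectors
$$(0,-1,0)\qquad\mbox{and}\qquad\nu=(\sinh\rho\cosh\ell,\ \sinh\rho\sinh\ell,\ \cosh\rho).$$
By \eqref{rho} their Lorentzian product is $-\cos(\pi/N)$, which gives the angle of the wedge. The vertex is $(0,r_0)$ with $\tanh r_0=\tanh\rho\cosh\ell$. The formula for the angle of parallelism gives $\sin\alpha=\sech r_0=\tau\sin(\pi/N)$.

Let $\sigma$ be the signed arclength from the point $(\ell,\rho)$, increasing with $t$. Then $\Sigma$ contains $\{\sigma\geq0\}$, and along $\Sigma$
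$$\sinh r=\sinh\rho\cosh\sigma,\qquad\tanh(t-\ell)=\tau\tanh\sigma,\qquad\partial_\nu r=s/\tau .$$
In particular $|t-\ell|\leq2\tau\min\{1,|\sigma|\}$. Since $|\nabla t|=s$ and $\tanh r\geq1/2$ on $\Sigma$, we obtain (2).

Next, $s=\tau E^{-1/2}$ on $\Sigma$, where $E=1+\tanh^2\!\rho\,\sinh^2\!\sigma$. Thus
$$U^2d\beta=\tau^{2a}\tanh r\;E^{-a-\frac12}\,d\sigma,\qquad1+\frac{\sigma^2}2\leq E\leq e^{\sigma^2}.$$
Now (3) follows from $\int_\R|\sigma|^j(1+\sigma^2/2)^{-a}d\sigma\leq Ca^{-(j+1)/2}$ for $j=0,2$, and from $\int_0^\infty e^{-2a\sigma^2}d\sigma\geq ca^{-1/2}$.

Finally, the vector field $\tanh r\,\partial_r$ has divergence $1$, has length at most $1$, and is tangent to $\Sigma_0$. Applying the divergence theorem to $y^2\tanh r\,\partial_r$ gives (4).
\end{proof}

\subsection{Function spaces}

Let $\kappa(r)$ equal $\sqrt a$ for $r\leq4$, $\sqrt a\,(5-r)$ for $4\leq r\leq5$, and $0$ for $r\geq5$. Define
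$$W=e^{t/2+\kappa(r)},\qquad X=\{y:Wy\in H^1(\Omega)\},\qquad Y=\{\xi:\xi/W\in H^1(\Omega)\}.$$
Then $X\subset H^1(\Omega)\subset Y$ and $Z\in Y$. Restrictions of functions in $C_c^\infty(\Hy^2)$ are dense in all three spaces. Note that $1\leq W\leq2$ on $\Sigma$.

The component of a function along the lowest frequency is
$$\Pi y(t)=\frac1I\int_{\Omega_t}y\,s^2U\cosh r\,dr,\qquad I=\int_\R s^2U^2\cosh r\,dr=\int_\R s^{2a+1}dr .$$
We have $ca^{-1/2}\leq I\leq Ca^{-1/2}$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
I(\Pi y)^2\leq\int_{\Omega_t}s^2y^2\cosh r\,dr .
\end{equation}

\section{Linear Analysis}\label{sec3}

The operator $L$ is not coercive, because of the functions $Uh(t)$. We first make it coercive by adding a term that acts only on these functions. The added term is then compensated by means of \eqref{mode0}.

\subsection{A coercive form}

Let
\begin{align*}
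Q(y,\xi)&=\int_\Omega\Big(\nabla y\cdot\nabla\xi+\big(a(a-1)-a(a+2)s^2\big)y\xi\Big)dA,\\
A(y,\xi)&=Q(y,\xi)+6aI\int_0^\infty\Pi y\,\Pi\xi\,dt=Q(y,\xi)+6a\int_\Omega s^2U\,(\Pi y)\,\xi\,dA .
\end{align*}

\begin{lemma}\label{coer}
For all $y\in H^1(\Omega)$,
\begin{equation}\label{coer1}
A(y,y)\geq\int_\Omega s^2\Big(y_t^2+\frac34y^2\Big)dA+\int_{\Omega\cap\{|r|>3\}}\Big(y_r^2+\frac{a^2}4y^2\Big)dA .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla y|^2=y_r^2+s^2y_t^2$, we may work on a single line $\Omega_t$. In this proof, integrals are taken over $\Omega_t$ with respect to $\cosh r\,dr$. Put
$$q(y)=\int\Big(y_r^2+\big(a(a-1)-a(a+2)s^2\big)y^2\Big).$$
Suppose that $y=U\psi$ has compact support in $\Omega_t$, and regard $\psi$ as a function on the cross-section $\Sp^{n-1}$ of the cylinder. Up to the common factor $|\Sp^{n-2}|$, the quantities $q(y)$ and $\int s^2y^2$ are the integrals over $\Sp^{n-1}$ of $|\nabla\psi|^2-2a\psi^2$ and of $\psi^2$. The mean of $\psi$ is $\Pi y$. The first nonzero eigenvalue of $\Sp^{n-1}$ is $2a+1$, so
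\begin{equation}\label{poin}
q(y)+(2a+1)I(\Pi y)^2\geq\int s^2y^2 .
\end{equation}

For general $y$, fix a smooth function $\vartheta:\R\to[0,\pi/2]$ equal to $0$ for $|r|\leq2$ and to $\pi/2$ for $|r|\geq3$. Set $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$. Then
$$q(y)=q(\chi_1y)+q(\chi_2y)-\int\vartheta'^2y^2 .$$
Since $\vartheta\geq0$, we have $\vartheta'^2\leq2\|\vartheta''\|_\infty\vartheta\leq C\chi_2$. As $s\geq c$ on the support of $\vartheta'$, it follows that $\vartheta'^2\leq\frac14s^2+C\chi_2^2$. For $|r|\geq2$ we have $s^2<1/10$, and therefore
$$q(\chi_2y)\geq\int\Big((\chi_2y)_r^2+\frac{a^2}2\chi_2^2y^2\Big).$$
By \eqref{CS} and $0\leq1-\chi_1\leq\chi_2$,
$$6aI(\Pi y)^2\geq3aI\big(\Pi(\chi_1y)\big)^2-6a\int\chi_2^2y^2 .$$
We add these inequalities and apply \eqref{poin} to $\chi_1y$. This gives
$$q(y)+6aI(\Pi y)^2\geq\int\Big(\frac34s^2y^2+(\chi_2y)_r^2+\Big(\frac{a^2}2-6a-C\Big)\chi_2^2y^2\Big),$$
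and \eqref{coer1} follows for $a$ large.
\end{proof}

Write $\|y\|_A^2=A(y,y)$. By Lemma \ref{coer}, and by Lemma \ref{geom}(4) applied to $y$ times a fixed cutoff function that vanishes for $r\leq3$ and equals $1$ for $r\geq4$,
\begin{equation}\label{coer2}
\int_\Omega y^2\,dA+\int_{\Omega\cap\{|r|>3\}}\big(|\nabla y|^2+a^2y^2\big)dA+a\int_\Sigma y^2\,d\beta\leq C\|y\|_A^2 .
\end{equation}
Since $Q(y,y)\leq A(y,y)$, we also get $\|y\|_{H^1}\leq Ca\|y\|_A$. So $\|\cdot\|_A$ is equivalent to the $H^1$ norm, and $X$ and $Y$ are Hilbert spaces with the norms
$$\|y\|_X=\|Wy\|_A,\qquad\|\xi\|_Y=\|\xi/W\|_A .$$

\subsection{An inverse in the weighted space}

\begin{proposition}\label{inverse}
For every bounded linear functional $\mathcal F$ on $Y$ there is a unique $y\in X$ with $A(y,\xi)=\mathcal F(\xi)$ for all $\xi\in Y$. It satisfies $\|y\|_X\leq2\|\mathcal F\|$. Moreover, every $y\in X$ satisfies
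\begin{equation}\label{Pi}
\|e^{t/2}\,\Pi y\|_{L^2(0,\infty)}\leq\eta_a\|y\|_X .
\end{equation}
\end{proposition}

\begin{proof}
The form $A$ is bounded on $X\times Y$, and $y\mapsto W^2y$ is an isometry from $X$ onto $Y$. By the Lax--Milgram theorem, it suffices to prove that $A(y,W^2y)\geq\frac12\|y\|_X^2$. With $\tilde y=Wy$, we have
$$Q(y,W^2y)=Q(\tilde y,\tilde y)-\int_\Omega\Big(\frac{s^2}4+\kappa'^2\Big)\tilde y^2\,dA .$$
Here $\kappa'^2\leq a$, and $\kappa'$ vanishes outside $4\leq r\leq5$. By \eqref{coer1}, the last integral is at most $(\frac13+\frac4a)\|\tilde y\|_A^2$.

For the nonlocal term, note that
$$\Pi y\;\Pi(W^2y)=\Pi(e^{\sqrt a-\kappa}\tilde y)\;\Pi(e^{\kappa-\sqrt a}\tilde y).$$
The functions $e^{\pm(\sqrt a-\kappa)}-1$ vanish for $r\leq4$ and are bounded by $e^{\sqrt a}$, while $\int_4^\infty s^{2a+1}dr\leq e^{-a}$. Put $J(t)=\int_{\Omega_t}s^2\tilde y^2\cosh r\,dr$. Then
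\begin{equation}\label{comm}
|\Pi\tilde y|\leq(J/I)^{1/2},\qquad\big|\Pi(e^{\pm(\sqrt a-\kappa)}\tilde y)-\Pi\tilde y\big|\leq\eta_aJ^{1/2},\qquad\int_0^\infty J\,dt\leq\frac43\|\tilde y\|_A^2 .
\end{equation}
Hence the nonlocal terms of $A(y,W^2y)$ and $A(\tilde y,\tilde y)$ differ by at most $\eta_a\|\tilde y\|_A^2$. This proves the coercivity. The estimate \eqref{Pi} follows from \eqref{comm} and the identity $e^{t/2}\Pi y=e^{-\sqrt a}\,\Pi(e^{\sqrt a-\kappa}\tilde y)$.
\end{proof}

\subsection{The lowest frequency}

To each $y\in X$ we associate the functions
\begin{equation}\label{hu}
h(t)=-3\omega\int_t^\infty\sin\big(\omega(t'-t)\big)\,\Pi y(t')\,dt',\qquad u=y+Uh .
\end{equation}
They depend linearly on $y$. Differentiating and using \eqref{mode0}, we find
\begin{equation}\label{ode}
L(Uh)=6a\,s^2U\,\Pi y,\qquad h'(0)=6a\int_0^\infty\cos\omega t\;\Pi y\,dt .
\end{equation}

\begin{lemma}\label{low}
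The $L^2$ and $L^\infty$ norms of $e^{t/2}h$ and $e^{t/2}h'$ on $(0,\infty)$ are at most $\eta_a\|y\|_X$. Furthermore, $e^{t/2}u\in H^1(\Omega)$,
\begin{equation}\label{L2}
\|y\|_{L^2(\Omega)}+\|u\|_{L^2(\Omega)}\leq\frac Ca\|y\|_X,
\end{equation}
and, for all $\xi\in Y$,
\begin{equation}\label{bdry}
\Big|\int_\Sigma\partial_\nu(Uh)\,\xi\,d\sigma\Big|\leq\eta_a\sqrt m\,\|y\|_X\Big(a\int_\Sigma\xi^2d\beta\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $h$ and $h'$ follow from \eqref{Pi} and Young's inequality for the kernel $e^{-|t|/2}$. We have $|y|\leq|Wy|$ everywhere and $|y|\leq e^{-\sqrt a}|Wy|$ for $|r|\leq3$. Together with \eqref{coer2} and $\int_\R U^2\cosh r\,dr\leq C$, this gives \eqref{L2}. By Lemma \ref{geom}(2), $|\partial_\nu(Uh)|\,d\sigma\leq(a|h|+2\tau|h'|)U\,d\beta$, and \eqref{bdry} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Nonlinear Analysis}\label{sec4}

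We look for a solution of \eqref{eq} in $\Omega$ of the form $v=U+u$, with $u$ as in \eqref{hu} and with Neumann boundary conditions. The correction $u$ is not small compared with $U$ near $\Sigma$. What we use instead is that $F'$ is small compared with $a^2$ in that region.

\subsection{Fixed point argument}

Let $\delta=(2\tau)^a$ and $T(x)=\max\{-\delta,\min\{x,\delta\}\}$. Define the truncated remainder
$$\cN(u)=\int_0^u\big(F'(U+T(x))-F'(U)\big)\,dx .$$
It equals $F(U+u)-F(U)-F'(U)u$ wherever $|u|\leq\delta$.

\begin{lemma}\label{nonlin}
We have $|\cN(u_1)-\cN(u_2)|\leq\lambda|u_1-u_2|$, where $\lambda=e^{-a}$ for $|r|\leq3$ and $\lambda=8a^2\tau^2$ for $|r|>3$. Moreover, at every point,
\begin{equation}\label{quad}
|\cN(u)|\leq8a^2\tau^2|u|,\qquad U|\cN(u)|\leq C(a+a^2\tau^2)u^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $F'(v)=a(a+2)v_+^{2/a}$ and $2/a\leq1$, we have
$$|F'(U+x)-F'(U)|\leq a(a+2)|x|^{2/a}\leq8a^2\tau^2\quad\mbox{for }|x|\leq\delta .$$
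Since $F''(v)=2(a+2)v^{2/a-1}$ for $v>0$, and $U\leq1$, we also have
$$|F'(U+x)-F'(U)|\leq Ca|x|/U\quad\mbox{for }|x|\leq U/2 .$$
For $|r|\leq3$ we have $\delta/U\leq(2\tau\cosh3)^a\leq e^{-2a}$. This proves the Lipschitz bounds and the first inequality in \eqref{quad}. The second inequality in \eqref{quad} follows from the last display if $|u|\leq U/2$, and from the first inequality if $U<2|u|$.
\end{proof}

Define
$$b(\xi)=-\int_\Sigma\partial_\nu U\,\xi\,d\sigma=a\int_\Sigma U\xi\,d\beta .$$

\begin{proposition}\label{fixed}
There is a unique $y\in X$ such that, with $h$ and $u$ given by \eqref{hu},
\begin{equation}\label{weak}
A(y,\xi)=b(\xi)+\int_\Omega\cN(u)\,\xi\,dA-\int_\Sigma\partial_\nu(Uh)\,\xi\,d\sigma\qquad\mbox{for all }\xi\in Y.
\end{equation}
It satisfies $\|y\|_X\leq C\sqrt m$.
\end{proposition}

\begin{proof}
By \eqref{coer2}, $|b(\xi)|\leq C\sqrt m\,\|\xi\|_Y$. We estimate the Lipschitz constant of the other two terms. For $y\in X$, the bound \eqref{coer2} gives
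$$\int_\Omega\lambda|y||\xi|\,dA=\int_\Omega\lambda\,|Wy|\,|\xi/W|\,dA\leq(C\tau^2+\eta_a)\|y\|_X\|\xi\|_Y .$$
For $|r|>3$ we have $U^{1/2}\leq e^{-a}$. Thus $\lambda Ue^\kappa\leq\eta_aU^{1/2}$ everywhere. Since $\int_\R U\cosh r\,dr\leq C$, Lemma \ref{low} gives
$$\int_\Omega\lambda U|h||\xi|\,dA\leq\eta_a\int_\Omega U^{1/2}e^{t/2}|h|\,|\xi/W|\,dA\leq\eta_a\|y\|_X\|\xi\|_Y .$$
By \eqref{bdry}, \eqref{coer2} and $m\leq C$, the boundary term is also at most $\eta_a\|y\|_X\|\xi\|_Y$.

Therefore the right hand side of \eqref{weak} is a map from $X$ to the dual of $Y$ with Lipschitz constant $C\tau^2+\eta_a\leq1/4$, and its value at $y=0$ is $b$. Its composition with the inverse from Proposition \ref{inverse} is a contraction of the whole space $X$, with constant $1/2$. The result follows.
\end{proof}

From now on $y$, $h$ and $u$ denote this solution, and we put
$$v=U+u=U(1+h)+y,\qquad\cM(\ell)=h'(0).$$
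We apply Green's formula to $U(1+h)$ and add \eqref{weak}. By \eqref{ode}, the nonlocal terms cancel, and so do the integrals over $\Sigma$. Hence, for all $\xi\in C_c^\infty(\Hy^2)$,
\begin{multline}\label{veq}
\int_\Omega\big(\nabla v\cdot\nabla\xi+a(a-1)v\xi\big)dA\\
=\int_\Omega\big(F(U)+F'(U)u+\cN(u)\big)\xi\,dA-\cM(\ell)\int_{\Sigma_0}sU\xi\,dr .
\end{multline}
So $\cM(\ell)$ is the mismatch in the Neumann condition on $\Sigma_0$.

\subsection{Dependence on the parameter}

\begin{lemma}\label{cont}
For fixed $n$ and $N$, the function $\cM$ is continuous on $(0,\ell_0]$.
\end{lemma}

\begin{proof}
Let $\ell_i\to\ell$, and denote the corresponding objects by $\Omega^i,y_i,h_i,u_i$. The weight $W$ does not depend on $i$. Extend $Wy_i$ and $\nabla(Wy_i)$ by zero to the half-plane $\{t>0\}$. They are bounded in $L^2$, so they converge weakly along a subsequence.

The indicator functions of $\Omega^i$ converge almost everywhere to that of $\Omega$, and every compact subset of $\Omega$ lies in $\Omega^i$ for large $i$. So the limits vanish outside $\Omega$, and in $\Omega$ they equal $Wy_*$ and $\nabla(Wy_*)$ for some $y_*\in X$. By Rellich's theorem we may assume that $y_i\to y_*$ almost everywhere in $\Omega$.

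Next, $e^{t/2}\Pi y_i$ converges weakly in $L^2(0,\infty)$ to $e^{t/2}\Pi y_*$. By \eqref{hu}, $h_i$ and $h_i'$ converge pointwise on $[0,\infty)$ to the functions $h_*$ and $h_*'$ associated with $y_*$. The convergence is locally uniform, because $h_i''$ is bounded in $L^2$. The nonlinear terms, extended by zero, are bounded in $L^2$ and converge almost everywhere, hence weakly.

We can thus pass to the limit in \eqref{weak} for every $\xi\in C_c^\infty(\Hy^2)$. By density, $y_*$ solves \eqref{weak} for the parameter $\ell$, and by uniqueness $y_*=y$. Hence every subsequence of $\cM(\ell_i)$ has a further subsequence converging to $\cM(\ell)$.
\end{proof}

\subsection{Removal of the truncation}

\begin{proposition}\label{sup}
If $\cM(\ell)=0$, then $|u|\leq\delta$ and $v\geq0$ in $\Omega$. In particular, $v$ is a nontrivial weak solution of \eqref{eq} in $\Omega$ with homogeneous Neumann conditions.
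\end{proposition}

\begin{proof}
Extend $u$ evenly across $t=0$. By \eqref{veq}, it solves $Pu=F'(U)u+\cN(u)$ weakly in $\{r<\rho\}$, so $|\Delta u|\leq Ca^2|u|$ there. We apply the interior estimate in two dimensions on balls of radius $1/a$, and use \eqref{L2} and Lemma \ref{geom}(3). This gives
\begin{equation}\label{int}
|u|\leq Ca\|u\|_{L^2(\Omega)}\leq C\sqrt m\leq C_1a^{1/4}\tau^a\qquad\mbox{for }r\leq\rho-\frac1a .
\end{equation}

In the region $G=\Omega\cap\{r>\rho-2/a\}$ we have $s\leq e^{2/a}\tau$ and $U\leq e^2\tau^a$. Let $K=(C_1a^{1/4}+2e^2)\tau^a$, and let $\xi$ be equal to $(v-K)_+$ in $G$ and to zero elsewhere. By \eqref{int}, $\xi$ vanishes in the strip $\rho-2/a\leq r\leq\rho-1/a$. Where $\xi>0$ we have $v>2U$, so $U\leq u\leq v\leq2u$. Since $|\nabla U|\leq aU$, the functions $U$, $v$ and $\nabla v$ are square integrable on $\{\xi>0\}$. Thus $\xi\in H^1(\Omega)$ and, by a cutoff argument, it can be used in \eqref{veq}.

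On $\{\xi>0\}$, \eqref{quad} gives $|F(U)+F'(U)u+\cN(u)|\leq Ca^2\tau^2v$. Hence
$$\int_\Omega\Big(|\nabla\xi|^2+\big(a(a-1)-Ca^2\tau^2\big)v\xi\Big)dA\leq0,$$
and $\xi=0$. The same argument with $(-v-K)_+$ shows that $v\geq-K$ in $G$. With \eqref{int}, we conclude that $|u|\leq Ca^{1/4}\tau^a\leq\delta$ in all of $\Omega$.

The right hand side of \eqref{veq} is therefore $\int_\Omega F(v)\xi\,dA$. On $\{v<0\}$ we have $U\leq|u|$ and $F(v)=0$. So we may test with the negative part of $v$, and we find that it vanishes. Finally, $v\geq1-\delta>0$ on $\{r=0\}$.
\end{proof}

\section{Matching the Cauchy data}\label{sec5}

It remains to find zeros of $\cM$. We compute it by testing the equation with the Jacobi field $Z$.

\begin{proposition}\label{expansion}
There is a number $\widetilde m=\widetilde m(n,N,\ell)\geq m/2$ such that
$$\big|I\,\cM(\ell)-\widetilde m\cos\omega\ell\big|\leq C\Big(\tau+\frac1a\Big)m .$$
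\end{proposition}

\begin{proof}
By Proposition \ref{fixed}, \eqref{coer2} and \eqref{L2},
\begin{equation}\label{sizes}
a\int_\Sigma y^2\,d\beta\leq Cm,\qquad\int_\Omega(y^2+u^2)\,dA\leq\frac{Cm}{a^2}.
\end{equation}
Set $\widetilde m=m+b(y)=a\int_\Sigma U(U+y)\,d\beta$. Taking $\xi=y$ in \eqref{weak} and using \eqref{quad}, \eqref{bdry} and \eqref{sizes}, we obtain
$$0\leq A(y,y)\leq b(y)+(C\tau^2+\eta_a)m .$$
Hence $\widetilde m\geq m/2$.

Now take $\xi=Z$ in \eqref{weak}. Since $LZ=0$ and $\partial_tZ=0$ on $\Sigma_0$, Green's formula gives $Q(y,Z)=\int_\Sigma y\,\partial_\nu Z\,d\sigma$. By Lemma \ref{geom}(2) and (3), the difference $\Pi Z-\cos\omega t$ vanishes for $t\geq1$, and
$$I\,|\Pi Z-\cos\omega t|\leq\int_\rho^\infty s^{2a+1}dr\leq2\tau^{2a}\leq Cm .$$
With \eqref{ode} and \eqref{Pi}, this yields
$$A(y,Z)=\int_\Sigma y\,\partial_\nu Z\,d\sigma+I\,\cM(\ell)+O(\eta_am).$$
On the right hand side of \eqref{weak}, the boundary term containing $h$ is $O(\eta_am)$ by \eqref{bdry}. By \eqref{quad} and \eqref{sizes},
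$$\Big|\int_\Omega\cN(u)Z\,dA\Big|\leq C(a+a^2\tau^2)\int_\Omega u^2\,dA\leq C\Big(\frac1a+\tau^2\Big)m .$$
On $\Sigma$ we have
$$-\partial_\nu Z\,d\sigma=aU\cos\omega t\,d\beta+\omega U\sin\omega t\;\partial_\nu t\,d\sigma .$$
The integral of $y$ against the last term is at most $2\omega\tau\int_\Sigma U|y|\,d\beta\leq C\tau m$ in absolute value. Collecting these estimates, we arrive at
$$I\,\cM(\ell)=a\int_\Sigma U(U+y)\cos\omega t\,d\beta+O\Big(\Big(\tau+\frac1a\Big)m\Big).$$
Finally, $|\cos\omega t-\cos\omega\ell|\leq\omega|t-\ell|$. By Lemma \ref{geom}(3) and \eqref{sizes},
$$a\int_\Sigma\omega|t-\ell|\,U\,|U+y|\,d\beta\leq(C\tau^2m)^{1/2}(Cm)^{1/2}\leq C\tau m .$$
This finishes the proof.
\end{proof}

We fix $a_0$ and $\ell_0$ so that all the previous results hold and the error in Proposition \ref{expansion} is less than $m/2$. From here on, constants may depend on all the parameters.

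We will use the following standard consequence of the Brezis--Kato argument \cite{BK}, see also \cite{Tr}. Let $B$ be a geodesic ball in a Riemannian $n$-manifold, and let $\psi\in H^1(B)$ satisfy $|\Delta\psi|\leq C(|\psi|+|\psi|^p)$ weakly. Then $\psi$ is locally bounded. If $\|\psi\|_{H^1(B)}$ is small enough, then $|\psi|\leq C'\|\psi\|_{H^1(B)}$ on the concentric ball of half the radius.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=k/2\geq3$. By Proposition \ref{expansion},
$$(-1)^j\cM(j\pi/\omega)>0\qquad\mbox{for all integers }1\leq j\leq\ell_0\omega/\pi .$$
By Lemma \ref{cont}, $\cM$ has at least $\ell_0\sqrt{n-2}/\pi-2$ zeros in $(0,\ell_0)$. This number exceeds $c_0\sqrt n$ for $n\geq n_0$, with absolute constants $c_0$ and $n_0$. Let $\ell$ be one of these zeros.

\medskip
\noindent{\bf Step 1.} \emph{The solution on the sphere.}
Choose the vertex of $\Omega$ as the origin of $\Hy^2$, so that $\Omega$ is the sector $0<\arg z<\pi/N$ and $\Sigma_0$ is the ray $z=1$. The reflections in the two sides generate a dihedral group $\Gamma$ of order $2N$, with fundamental domain $\Omega$. By Proposition \ref{sup}, the $\Gamma$-invariant extension of $v$ is a nonnegative and nontrivial weak solution of \eqref{eq} in $\Hy^2$. So $f=v\cosh^aD$ is a weak solution of \eqref{S} in $\Sp^n\setminus\Sp^1$.

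Let $\Lambda$ be the orbit of the ideal endpoint of $\{r=0,\ t>0\}$. By Lemma \ref{geom}(1),
$$\Lambda=\big\{e^{i(2\pi j/N\pm\alpha)}:j=1,\ldots,N\big\}\subset\Sp^1,\qquad\sin\alpha=\tau\sin\frac\pi N .$$
Since $0<\alpha<\pi/(2N)$, this set has $k$ points.

We need the following elementary inequality. Suppose that $g'=e^{2\phi}\bar g$, where $\phi\leq0$ is a function on $\Hy^2$ with $|\nabla\phi|\leq1$. If $\psi=e^{-a\phi}\xi$, then
\begin{equation}\label{conf}
\big(|\nabla\psi|_{g'}^2+\psi^2\big)\,dV_{g'}\leq C\big(|\nabla\xi|_{\bar g}^2+\xi^2\big)\,dV_{\bar g}.
\end{equation}
This applies both to the round metric and to the cylindrical metric.

Any compact subset of $\Sp^n\setminus\Lambda$, with $\Sp^1$ removed, is covered by the $\Gamma$-images of $(\overline\Omega\cap\{t\leq t_0\})\times\Sp^{n-2}$ for some $t_0$. Also, $v\in H^1(\Omega\cap\{t<t_0\})$. By \eqref{conf}, $f$ and its gradient are therefore locally square integrable in $\Sp^n\setminus\Lambda$. The circle has zero capacity in $\Sp^n$. Hence $f\in H^1_{loc}(\Sp^n\setminus\Lambda)$, and $f$ solves \eqref{S} weakly across $\Sp^1\setminus\Lambda$. By the result quoted above, $f$ is locally bounded. By elliptic regularity and the strong maximum principle, it is positive and smooth. Thus $g=f^{2/a}g_0$ is a smooth metric on $\Sp^n\setminus\Lambda$ with scalar curvature $(n-1)(n-2)$.

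\medskip
\noindent{\bf Step 2.} \emph{The ends.}
Recall that $\Omega_t=\R$ for $t\geq1$. The half-cylinder $(1,\infty)\times\Sp^{n-1}$ is thus a punctured neighborhood of $e^{i\alpha}$, on which
$$g=(1+\psi)^{2/a}(dt^2+d\theta^2),\qquad\psi=u/U .$$
The function $\psi$ is smooth and solves
$$-\Delta_{\R\times\Sp^{n-1}}\psi=a^2\big((1+\psi)^p-(1+\psi)\big).$$
Since $e^{t/2}u\in H^1(\Omega)$, \eqref{conf} shows that the $H^1$ norm of $\psi$ on $(t,t+2)\times\Sp^{n-1}$ is $O(e^{-t/2})$. The quoted estimate then gives $|\psi|\leq Ce^{-t/2}$ for large $t$, and Schauder estimates give the same decay for all derivatives. So this end is cylindrical in the sense of Definition \ref{def}. The other ends are its images under $\Gamma$, which acts by isometries of $g$. In particular, $g$ is complete.

\medskip
\noindent{\bf Step 3.} \emph{Different zeros give non-isometric manifolds.}
By Liouville's theorem, an isometry between two of our manifolds is the restriction of a M\"obius transformation that takes one singular set to the other. For each singular set, consider the sum of the Busemann functions of its points in the Poincar\'e ball bounded by $\Sp^n$. This function is strictly convex, and it is critical at the center because the points add up to zero. The M\"obius transformation therefore fixes the center and is an isometry of $g_0$. So it preserves the least distance between two singular points, which is $2\alpha$. By \eqref{rho}, $\tau$ and hence $\alpha$ are strictly increasing functions of $\ell$. Thus the two values of $\ell$ coincide, and the proof is complete.
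\end{proof}

\end{document}
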